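\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\begin{document}

\title{On the finite speed of propagation of singularities of multisoliton
solutions of the KPII equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real multisoliton solution of the KPII equation is known to be regular in the whole space-time exactly when its coefficient matrix is totally nonnegative. We develop a local theory of regularity, valid for arbitrary real matrices. Through every singular point there passes a polygonal world line that stays at a bounded distance from the singular set for all times, with velocity in an explicit quadrilateral. The bound depends only on the spectral parameters. Thus regularity has a bounded domain of dependence. Apart from cases of low rank or corank, the quadrilateral is shown to be optimal. We also estimate from both sides the distance to the nearest singular point, and we find the orientations of the slabs of space-time on which regularity implies total nonnegativity.
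\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili equation with negative dispersion, or KPII,
\begin{equation}
(u_{t}-6uu_{x_{1}}+u_{x_{1}x_{1}x_{1}})_{x_{1}}=-3u_{x_{2}x_{2}},\qquad u=u(x,t),\quad x=(x_1,x_2),
\label{KPII}
\end{equation}
describes long, weakly nonlinear waves with slow transverse variation~\cite{KP}. Its integrability~\cite{D,ZS} rests on the heat operator $-\partial_{x_{2}}+\partial_{x_{1}}^{2}-u$. Its real multisoliton solutions depend on parameters $\kappa_1<\dots<\kappa_{\No}$, where $\No=N_a+N_b$, and on a real $\No\times N_b$ matrix $\Do$. They have been obtained by the Wronskian technique~\cite{FN}, by dressing~\cite{BPPP2001} and by twisting transformations~\cite{BPPP2009}. Their web-like patterns were analysed in~\cite{BC,ChK,DMH,KW14}.

Boiti, Pempinelli, Pogrebkov and Prinari~\cite{BPPP} proved that these constructions give the same solutions (see also~\cite{CLM}). They recovered the sufficient condition for regularity, namely that all nonzero maximal minors of $\Do$ have one sign. They noticed that it is necessary when all times of the hierarchy are allowed to vary, and they left open the necessary conditions for a potential on the $x$-plane. Regularity at large $x$ was then studied in~\cite{BPP}. The strongest published result known to us is due to Kodama and Williams~\cite[Theorem~12.1]{KW13}: the solution is regular on the whole plane for $t\ll0$ if and only if the sign condition holds. Combinatorial descriptions of singular solutions are given in~\cite{KW13} and, recently, in~\cite{Huang}.

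These criteria are global in space, and their necessity is proved by sending a time to infinity with $\Do$ fixed. They give no information on a solution that is known to be regular only in a bounded region. A matrix violating the sign condition can give a solution that is regular in an arbitrarily large disc, and one would like to know how soon its singularities can reach the centre. Equation~(\ref{KPII}) is nonlocal and its linear group velocity is unbounded, so no limitation is evident. In fact, individual singular points can move with infinite speed (Remark~\ref{rem:C}).

The goal of this paper is to show that there is nevertheless a finite and explicit speed. Put
\begin{equation}
v_{ijk}=4\bigl(-\kappa_i\kappa_j-\kappa_j\kappa_k-\kappa_k\kappa_i,\ \kappa_i+\kappa_j+\kappa_k\bigr)\in\R^2,
\label{vijk}
\end{equation}
\begin{equation}
\Po=\conv\bigl\{v_{1,2,3},\ v_{1,2,\No},\ v_{1,\No-1,\No},\ v_{\No-2,\No-1,\No}\bigr\}.
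\label{P}
\end{equation}
Let $Z_t\subset\R^2$ be the singular set of $u$ at time $t$, and let $U_C$ be the closed disc of radius $C$ about the origin. We prove that
\begin{equation}
Z_{t'}\subset Z_{t}+(t'-t)\Po+U_C\qquad\text{for all }t,\ t'\text{ and all real }\Do,
\label{main}
\end{equation}
where $C$ depends only on the $\kappa$'s. No genericity is assumed. If $N_a,N_b\geq2$ and $\No\geq5$, the polygon $\Po$ cannot be replaced by a smaller convex set. A finite speed in KPII was found earlier in a different problem, that of small modulations of the crest of one regular soliton~\cite{Miz}.

The plan is the following. Section 2 fixes the notation. In section 3 we work at a fixed time. As a preparatory step we prove that the sign condition is necessary for regularity on the $x$-plane, which is the question asked in~\cite{BPPP}, and then we estimate the distance to the nearest singular point. Section 4 contains the main result, Theorem~\ref{th:main}, which implies~(\ref{main}). In section 5 we consider regularity near an arbitrary plane of space-time and prove that $\Po$ is optimal.

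\section{Background theory}

Throughout, $N_a,N_b\geq1$, $\No\geq3$, and the real parameters $\kappa_1<\dots<\kappa_{\No}$ are fixed. Points of space-time are written $q=(x,t)$, and
\begin{equation}
K_n(q)=\kappa_nx_1+\kappa_n^2x_2+\omega_nt,\qquad \omega_n=-4\kappa_n^3,\qquad e^{K}=\diag\{e^{K_n}\}_{n=1}^{\No}.
\label{Kn}
\end{equation}
Let $\Do$ be a real $\No\times N_b$ matrix of rank $N_b$, and let $\tau$ be the Wronskian with respect to $x_1$ of the functions $g_l=\sum_n e^{K_n}\Do_{nl}$, $l=1,\dots,N_b$. The multisoliton solution is
\begin{equation}
u=-2\partial_{x_1}^2\log|\tau|,\qquad \tau=\sum_I f_Ie^{K_I},\qquad
f_I=\Do(I)\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i).
\label{tau}
\end{equation}
Here $I$ runs over the $B=\binom{\No}{N_b}$ subsets of $\{1,\dots,\No\}$ with $N_b$ elements, $K_I=\sum_{n\in I}K_n$, and $\Do(I)$ is the minor formed by the rows $I$ in increasing order. By~\cite{BPPP}, this formula covers the pure soliton solutions with distinct real parameters given by dressing and twisting. The function $\tau$ obeys the bilinear KP equation~\cite{FN}, so that where $\tau\neq0$ the function $\varphi=\log|\tau|$ satisfies
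\begin{equation}
\varphi_{x_1t}+\varphi_{x_1x_1x_1x_1}+6\varphi_{x_1x_1}^2+3\varphi_{x_2x_2}=0.
\label{hirota}
\end{equation}
The $g_l$ are linearly independent analytic functions of $x_1$, so the zeros of $\tau$ in $x_1$ have finite order, and each is a double pole of $u$. The singular set of $u$ is therefore $Z=\{q:\tau(q)=0\}$, and $Z_t=\{x:(x,t)\in Z\}$.

Multiplying $\Do$ on the right by an invertible matrix does not change $u$. We regard $\Do$ as a point of the compact Grassmannian $G$, embedded in projective space by the maximal minors. Moving the origin to $q$ amounts to replacing $\Do$ by $e^{K(q)}\Do$. We call $I$ a \emph{basis} if $f_I\neq0$, and its sign is that of $f_I$. The point $\Do$ is \emph{totally nonnegative} (TNN) if all bases have the same sign. In that case $Z$ is empty.

We measure the balance of signs at a point by
\begin{equation}
\rho=\Bigl|\log\frac{\tau_+}{\tau_-}\Bigr|,\qquad \tau_\pm=\sum_{\pm f_I>0}|f_I|e^{K_I}.
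\label{rho}
\end{equation}
This is a continuous function from $G\times\R^3$ to $[0,\infty]$. It vanishes exactly on $Z$, and it is infinite exactly when $\Do$ is TNN.

A basis is \emph{leading} in the direction $q\neq0$ if it maximizes $K_I(q)$ among all bases. The direction is \emph{mixed} if there are leading bases of both signs. The mixed directions form a closed subset of $\R^3\setminus\{0\}$. Moreover,
\begin{equation}
q_m\in Z,\quad |q_m|\to\infty,\quad q_m/|q_m|\to q\qquad\Longrightarrow\qquad q\text{ is mixed}.
\label{mixed}
\end{equation}
Indeed, along such a sequence every term of~(\ref{tau}) that is not leading at $q$ is exponentially smaller than every leading term. The same conclusion holds if the $f_I$ are multiplied by positive factors that depend on $m$ and stay bounded away from $0$ and $\infty$.

We shall use three general results.
\begin{itemize}
\item \emph{Hoffman's bound}~\cite{Hoffman}. For every real matrix $A$ there is a constant $H$ with the following property. If the system $Ay\leq b$ is solvable, and $y_0$ violates each inequality by at most $\eta\geq0$, then there is a solution within distance $H\eta$ of $y_0$. The constant does not depend on $b$.
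\item \emph{Miller's theorem}~\cite{Miller}. Let $\mu:[1,\infty)\to\R$ be first-order definable, with real parameters, from addition, multiplication, order and the power functions $X\mapsto X^a$ ($X>0$, with fixed $a\in\R$). Then there is $k$ such that $|\mu(s)|\leq s^k$ for all large $s$.
\item \emph{The \L ojasiewicz inequality}~\cite[Corollary~2.6.7]{BCR}. If $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|^k\leq c|f|$ for some $k,c>0$.
\end{itemize}

\section{Singular points at a fixed time}

\subsection{Persistence of zeros of the $\tau$-function}

A real function that vanishes without changing sign can usually be made zero-free by a small perturbation. Let us show that this cannot be done within the class~(\ref{tau}). We exploit the sign of the quadratic term in~(\ref{hirota}), in the spirit of the integral identities that exclude localized solitary waves for KPII~\cite{dBS}.

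\begin{lemma}\label{lem:persist}
Let $\Do_m\to\Do$ in $G$, and let $\tau_m$, $\tau$ be the corresponding $\tau$-functions. If $\tau(x^0,0)=0$, then every neighbourhood of $x^0$ in the $x$-plane contains a zero of $\tau_m(\cdot,0)$ for all large $m$.
\end{lemma}

\begin{proof}
Take $x^0=0$ and choose representatives such that $\Do_m\to\Do$ as matrices. All functions below are evaluated at $t=0$. Let $\nu\geq1$ be the order of the zero of $\tau(x_1,0)$ at $x_1=0$. Choose $a>0$ so that $\tau(z,0)\neq0$ for complex $z$ with $0<|z|\leq2a$. Then choose $b>0$ so that $\tau(z,x_2)\neq0$ for $a\leq|z|\leq2a$, $|x_2|\leq b$. The rectangle $\Omega=[-2a,2a]\times[-b,b]$ can be taken inside the given neighbourhood. Suppose that, along a subsequence, $\tau_m$ has no zeros in $\Omega$, and put $\varphi_m=\log|\tau_m|$.

For large $m$, $|\tau_m|$ is uniformly bounded above and away from zero on the set $a\leq|z|\leq2a$, $|x_2|\leq b$. By the argument principle, $\tau_m(\cdot,x_2)$ has exactly $\nu$ complex zeros $z_1,\dots,z_\nu$ in $|z|<a$. Apply the maximum principle on $|z|\leq 2a$ to $\tau_m/\prod_k(z-z_k)$ and to its reciprocal. This gives
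\[
|\varphi_m(x)|\leq \mathrm{const}+\sum_{k=1}^{\nu}\bigl|\log|x_1-z_k|\bigr|\qquad\text{on }\Omega,
\]
so $\int_\Omega|\varphi_m|\,dx$ is bounded uniformly in $m$.

Let $\chi=\chi_1(x_1)\chi_2(x_2)\geq0$ be smooth and supported in the interior of $\Omega$, with $\chi_1=1$ on $[-a,a]$ and $\chi_2=1$ near $0$. By~(\ref{hirota}),
\begin{equation}
6\int\chi\,(\partial_{x_1}^2\varphi_m)^2dx=\int\chi_{x_1}\frac{\partial_t\tau_m}{\tau_m}\,dx-\int(\chi_{x_1x_1x_1x_1}+3\chi_{x_2x_2})\varphi_m\,dx.
\label{energy}
\end{equation}
On the support of $\chi_{x_1}$ we have $a\leq|x_1|\leq2a$, so the right-hand side is bounded. By Fatou's lemma, $\varphi_{x_1x_1}$ is square integrable near the origin.

To see that this is impossible, recombine the columns of $\Do$ so that the functions $g_l(x_1,0)$ vanish at $x_1=0$ to distinct orders $\nu_l\geq0$. Then $\nu=\sum_l\nu_l-N_b(N_b-1)/2$. Since $\partial_{x_2}g_l=\partial_{x_1}^2g_l$, every monomial $x_1^ix_2^j$ in the Taylor series of $g_l$ has $i+2j\geq\nu_l$. Hence every monomial in the series of $\tau$ has $i+2j\geq\nu$, and
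\[
\varepsilon^{-\nu}\tau(\varepsilon x_1,\varepsilon^2x_2)\to p(x)\qquad(\varepsilon\to0)
\]
locally uniformly with all derivatives. Here $p$ is a polynomial, and $p(x_1,0)$ is a nonzero multiple of $x_1^\nu$. Let $\Delta$ be a small closed square centred at $(1,0)$ on which $p\neq0$, and let $\Delta_\varepsilon$ be its image under $x\mapsto(\varepsilon x_1,\varepsilon^2x_2)$. Since $\partial_{x_1}^2\log|p|=-\nu$ at $(1,0)$,
\[
\int_{\Delta_\varepsilon}\varphi_{x_1x_1}^2dx=\frac1\varepsilon\Bigl(\int_\Delta(\partial_{x_1}^2\log|p|)^2dx+o(1)\Bigr)\to\infty ,
\]
a contradiction.
\end{proof}

\subsection{Necessity of total nonnegativity}

\begin{proposition}\label{prop:plane}
If $\Do$ is not TNN, then $Z_t\neq\emptyset$ for every $t$.
\end{proposition}

\begin{proof}
A time shift preserves the signs of the minors, so we take $t=0$. Let $\So\subset G$ be the set of points for which $Z_0\neq\emptyset$. It is open by Lemma~\ref{lem:persist}, and it is invariant under multiplication by $e^{K(x,0)}$. We use induction on the number of bases. A point with one basis is TNN, so there is nothing to prove for it.

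Let $\Do$ not be TNN. For $w\in\R^{\No}$ put $\Do_w=\diag\{e^{w_n}\}\Do$, and consider the open set $O=\{w:\Do_w\in\So\}$. The $\tau$-function of $\Do_w$ at the origin is $\sum_If_I\exp\sum_{n\in I}w_n$. It has the sign of $f_I$ when $w$ is a large multiple of the indicator of a basis $I$. It therefore takes both signs, and $O$ is not empty. It remains to show that $O$ is closed, for then $O=\R^{\No}$ contains $0$.

Let $w_m\in O$ and $w_m\to w$. Let $E$ be the subspace of those $x$ for which $K_I(x,0)$ has the same value for all bases. A translation along $E$ multiplies the $\tau$-function by a positive constant, so the $\tau$-function of $\Do_{w_m}$ has a zero $x^m\in E^\perp$. If $x^m$ has a bounded subsequence, then $w\in O$.

Otherwise we may assume that $|x^m|\to\infty$ and $x^m/|x^m|\to\xi\in E^\perp$. By~(\ref{mixed}) the direction $(\xi,0)$ is mixed. As $s\to+\infty$, the point $e^{sK(\xi,0)}\Do_w$ converges in $G$ to a point $\Do^*$ whose bases are the leading bases in this direction, with the same signs. Thus $\Do^*$ is not TNN. It has fewer bases than $\Do$ because $\xi\notin E$, so $\Do^*\in\So$ by induction. Since $\So$ is open, $e^{sK(\xi,0)}\Do_w\in\So$ for large $s$, and hence $w\in O$.
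\end{proof}

\subsection{Distance to the singular set}

The next statement locates the singular points in terms of the explicit function~(\ref{rho}), uniformly on the Grassmannian.

\begin{theorem}\label{th:dist}
There are constants $c_0,C_0>0$, depending only on the $\kappa$'s, such that for every $\Do$ that is not TNN and every $(x,t)$
\begin{equation}
c_0\,\rho(x,t)\leq\dist(x,Z_t)\leq C_0\bigl(1+\rho(x,t)\bigr).
\label{dist}
\end{equation}
\end{theorem}

\begin{proof}
The $x$-gradients of $\log\tau_\pm$ are convex combinations of the gradients of the $K_I$. So $\rho$ is Lipschitz in $x$ with a constant independent of $\Do$, which gives the first inequality.

For the second we may take $(x,t)=0$. Put
\[
\delta(\Do)=\min_{x\in Z_0}\max(|x_1|,|x_2|).
\]
On the set of points that are not TNN, $\delta$ is finite by Proposition~\ref{prop:plane} and upper semicontinuous by Lemma~\ref{lem:persist}. For $s\geq1$ the condition $\rho(0)\leq\log s$ defines a compact subset of this set. Hence
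\[
\mu(s)=\sup\bigl\{e^{\delta(\Do)}:\ \tau_+(0)\leq s\tau_-(0),\ \tau_-(0)\leq s\tau_+(0)\bigr\}
\]
is finite and nondecreasing. In the variables $X_i=e^{x_i}$, the function $\tau(x,0)$ is a finite sum of products of fixed real powers, with coefficients polynomial in $\Do$. The number $e^{\delta}$ is the minimum of $\max(X_1,X_1^{-1},X_2,X_2^{-1})$ on its zero set. So Miller's theorem applies to $\mu$, and $\log\mu(s)\leq\mathrm{const}\,(1+\log s)$ for all $s\geq1$. Taking $s=e^{\rho(0)}$ completes the proof.
\end{proof}

\section{Propagation of singularities}

\subsection{Velocities of resonant vertices}

For distinct $i,j,k$, the equations $K_i=K_j=K_k$ define the line $x=tv_{ijk}$, since
\begin{equation}
K_n(v_{ijk},1)=-4(\kappa_n-\kappa_i)(\kappa_n-\kappa_j)(\kappa_n-\kappa_k)-4\kappa_i\kappa_j\kappa_k.
\label{cubic}
\end{equation}
Thus~(\ref{vijk}) is the familiar velocity of a resonant vertex of three line solitons (see, e.g.,~\cite{DMH}).

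The convex hull of all the $v_{ijk}$ is the polygon~(\ref{P}). Indeed, $v_{ijk}$ is a nonconstant affine function of $\kappa_i$. So it can be a vertex of the hull only if $i$ is the smallest or the largest index outside $\{j,k\}$. The same applies to $j$ and $k$. The triple is then a union of an initial and a final segment of $\{1,\dots,\No\}$, and these are the triples in~(\ref{P}). We introduce the convex polyhedral cone and the double cone
\begin{equation}
\Co^+=\{(x,t):\ t\geq0,\ x\in t\Po\},\qquad \Co=\Co^+\cup(-\Co^+).
\end{equation}
Outside $\Co$ no three of the phases $K_n$ coincide.

\begin{remark}\label{rem:omega}
The statements of section 3 concern one time and all $\Do$, so they do not depend on the values of the $\omega_n$ in~(\ref{Kn}). The rest of the present section also holds for arbitrary real $\omega_n$, if $v_{ijk}$ is defined by $K_i=K_j=K_k$ at $t=1$ and $\Po$ is the convex hull of all these points. This covers every flow of the KP hierarchy. It also allows us to reverse time, by changing $\omega_n$ to $-\omega_n$.
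\end{remark}

\subsection{Mixed directions inside the cone}

Let us prove that a violation of the sign condition can always be seen along a ray of $\Co^+$. The description of dominant exponentials by ranks of submatrices goes back to~\cite{BC}, and sign relations between the minors around a crossing of two solitons were used in~\cite{KW13}.

\begin{lemma}\label{lem:ray}
\textup{(a)} Every mixed direction $q\notin\Co$ belongs to an open convex sector of mixed directions in some plane $K_i=K_j$. This sector is disjoint from $\Co$ and is bounded by a ray of $\Co^+$ and a ray of $-\Co^+$.

\textup{(b)} If $\Do$ is not TNN, then $(v,1)$ is mixed for some $v\in\Po$.
\end{lemma}

\begin{proof}
(a) Let $d_n$ be the rows of $\Do$. For a basis $I$ and a real number $h$, the number of $n\in I$ with $K_n(q)\geq h$ is at most the rank of the set of all rows with $K_n(q)\geq h$. Some basis attains these bounds for all $h$ simultaneously, and summation by parts shows that the bases doing so are exactly the leading ones. Hence a leading basis is formed by independent choices, one for each value $h$ of the phases. Among the rows with $K_n(q)=h$ one chooses a maximal subset that is independent modulo the rows with $K_n(q)>h$.

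Since $q\notin\Co$, each value is taken at most twice. There is more than one choice only for a pair $i<j$ with $K_i(q)=K_j(q)$ and
\begin{equation}
d_i\notin F,\qquad d_j-c\,d_i\in F\quad\text{for some }c\neq0,
\label{parallel}
\end{equation}
where $F$ is the span of the rows indexed by $S=\{n:K_n(q)>K_i(q)\}$. If $I$ is a leading basis containing $i$, its rows with indices in $S$ span $F$. Therefore
\begin{equation}
\Do\bigl((I\setminus\{i\})\cup\{j\}\bigr)=(-1)^{m}c\,\Do(I),\qquad m=\#\{n\in I:\ i<n<j\}.
\label{exchange}
\end{equation}
Such exchanges connect all leading bases. As $q$ is mixed, there is an exchange with $(-1)^mc<0$. Fix this pair $i,j$.

Use $(x_2,t)$ as coordinates on the plane $K_i=K_j$. The plane contains $(v_{ijk},1)$ for any third index $k$, so it meets $\Co$ in a set $\{x_2\in t[\alpha,\beta]\}$ with $\alpha\leq\beta$. The complement consists of the sectors
\[
x_2>\max(\alpha t,\beta t)\qquad\text{and}\qquad x_2<\min(\alpha t,\beta t),
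\]
each bounded by a ray of $\Co^+$ and a ray of $-\Co^+$. Let $W$ be the one containing $q$. No third phase equals $K_i$ on $W$, so $S$ is the same at all points of $W$, and so are $F$, $c$ and relations~(\ref{parallel}).

The sector $W$ contains a point with $t=0$ and $x_2\neq0$, at which
\[
K_n-K_i=x_2(\kappa_n-\kappa_i)(\kappa_n-\kappa_j).
\]
Thus $S$ is either $\{n:i<n<j\}$ or $\{n:n<i\text{ or }n>j\}$. In the first case $m=\dim F$, and in the second $m=N_b-1-\dim F$. This holds at each point of $W$, for each leading basis containing $i$. So the exchange~(\ref{exchange}) reverses the sign throughout $W$, and all directions in $W$ are mixed.

(b) By Proposition~\ref{prop:plane} there are points of $Z$ with $t\to+\infty$. By~(\ref{mixed}) there is a mixed direction with $t\geq0$. If it lies in $\Co$, it is a positive multiple of some $(v,1)$ with $v\in\Po$. If not, apply (a). The boundary ray of the sector in $\Co^+$ is mixed, because the set of mixed directions is closed.
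\end{proof}

\subsection{World lines of singular points}

Lemma~\ref{lem:ray} concerns one matrix. Along the ray it provides, $\rho$ is bounded, but the bound deteriorates when the minors have very different sizes. To obtain a bound valid on the whole Grassmannian we let the velocity change. A \emph{causal world line} is a continuous piecewise linear map $\gamma:\R\to\R^2$ with finitely many breaks and with all its velocities in $\Po$.

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on the $\kappa$'s, with the following property. For every real $\Do$ and every singular point $(x^0,t^0)$ of $u$, there is a causal world line $\gamma$ with at most $B^2$ breaks such that
\begin{equation}
\gamma(t^0)=x^0,\qquad \dist(\gamma(t),Z_t)\leq C\quad\text{for all }t\in\R.
\label{shadow}
\end{equation}
\end{theorem}

\begin{proof}
We move the singular point to the origin. By Theorem~\ref{th:dist} it is enough to find a world line along which $\rho$ is bounded independently of $\Do$. We construct the half with $t\geq0$. The other half follows from Remark~\ref{rem:omega}.

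\emph{Step 1: chains.} For a basis $I$ put $\ell_I(q)=\log|f_I|+K_I(q)$. For a pair $P=(I,J)$ with $f_I>0>f_J$, and for $r\geq0$, consider the convex polyhedron
\begin{equation}
Q_P(r)=\{q:\ \ell_L(q)\leq\ell_I(q)+r,\ \ \ell_L(q)\leq\ell_J(q)+r\ \text{ for all bases }L\}.
\label{Q}
\end{equation}
On it, both $\tau_+$ and $\tau_-$ lie between $e^{-r}$ and $B$ times $\max_Le^{\ell_L}$. Hence
\begin{equation}
\rho\leq r+\log B\quad\text{on }Q_P(r).
\label{rhoQ}
\end{equation}
Since $\tau_+(0)=\tau_-(0)$, the origin belongs to $Q_P(\log B)$ when $P$ labels the largest terms of $\tau_+(0)$ and $\tau_-(0)$.

An \emph{$r$-chain of type} $(P_1,\dots,P_k)$, $k\geq1$, is a sequence $q_0=0,q_1,\dots,q_k$ such that
\begin{equation}
q_i-q_{i-1}\in\Co^+,\qquad q_{i-1},q_i\in Q_{P_i}(r),\qquad i=1,\dots,k.
\label{chain}
\end{equation}
Its \emph{height} is the time coordinate of $q_k$. If $P_i=P_j$ with $i<j$, we can delete $q_i,\dots,q_{j-1}$ and obtain an $r$-chain with the same endpoint, because $\Co^+$ is a convex cone. So it suffices to consider the finitely many \emph{reduced} types, in which the pairs are distinct and $k\leq B^2/4$. For a given type, (\ref{chain}) is a system of linear inequalities. Its matrix depends only on the type and on the set of bases. The number $r$ and the sizes of the minors enter only the right-hand sides.

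\emph{Step 2: there is $r$ such that, for every $\Do$ with $\tau(0)=0$, the $r$-chains have unbounded height.} Suppose not. Then for every integer $m\geq1$ there is $\Do_m$ with $\tau_m(0)=0$ whose $m$-chains have bounded height. Passing to a subsequence, we assume that each minor has a sign ($+$, $0$ or $-$) independent of $m$.

For each reduced type, consider the infimum of those $r$ for which $\Do_m$ has an $r$-chain of this type. It is finite, as one sees by taking all $q_i=0$. Along a further subsequence, each of these infima either stays bounded or tends to infinity. In the first case we call the type \emph{bounded}. There is at least one bounded type, because the origin lies in some $Q_P(\log B)$. Fix $r_*$ such that every $\Do_m$ has $r_*$-chains of every bounded type.

For $m\geq r_*$ the heights of the $r_*$-chains of $\Do_m$ are bounded. The height is a linear function on finitely many polyhedra, so it has a maximum $h_m$. Let $q^{(m)}$ be the endpoint of an $r_*$-chain of height $h_m$. Normalize the coefficients $f_I$ of $e^{K(q^{(m)})}\Do_m$ by a positive factor so that they form a unit vector. Along a subsequence they converge to the coefficients $f_I^*$ of a point $\Do^*\in G$. By~(\ref{rhoQ}) and the continuity of $\rho$, this point is not TNN.

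By Lemma~\ref{lem:ray}(b) there are $\zeta=(v,1)\in\Co^+$ and bases $I,J$ of $\Do^*$, leading in the direction $\zeta$, with $f_I^*>0>f_J^*$. Hence there is $r'\geq0$ such that for all $s\geq0$ and all subsets $L$
\begin{equation}
|f_L^*|e^{sK_L(\zeta)}\leq e^{r'}\min\bigl(|f_I^*|e^{sK_I(\zeta)},\,|f_J^*|e^{sK_J(\zeta)}\bigr).
\label{limitray}
\end{equation}
Put $r''=\max(r_*,r'+1)$. Let $H$ be the largest of the Hoffman constants of the systems~(\ref{chain}) of reduced type, and fix
\[
s>H(r''-r_*).
\]
By~(\ref{limitray}), used at $0$ and at this $s$, for large $m$ both $q^{(m)}$ and $q^{(m)}+s\zeta$ lie in the polyhedron $Q_{(I,J)}(r'')$ of $\Do_m$. Appending this step and reducing, we get an $r''$-chain of height $h_m+s$.

Since $r''$ does not depend on $m$, for large $m$ the type of this chain is bounded. So the system~(\ref{chain}) of this type is solvable with $r=r_*$, and our chain violates it by at most $r''-r_*$. Hoffman's bound gives an $r_*$-chain of height at least
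\[
h_m+s-H(r''-r_*)>h_m .
\]
This contradicts the definition of $h_m$.

\emph{Step 3: the world line.} Take $r$ from Step 2. For some reduced type the height is unbounded on the polyhedron~(\ref{chain}). This polyhedron then contains a ray $(q_i+s\zeta_i)_{i=1}^k$, $s\geq0$, along which the height increases. We have $q_k+s\zeta_k\in\Co^+\cap Q_{P_k}(r)$ for all $s\geq0$, and consequently $\zeta_k\in\Co^+\setminus\{0\}$. Join $q_0,\dots,q_k$ by segments and continue along the ray $q_k+s\zeta_k$. The result is a causal half line. By convexity each piece lies in one of the $Q_{P_i}(r)$, so $\rho\leq r+\log B$ along it.

The two halves together have at most $B^2/2+1\leq B^2$ breaks. Taking the larger of the two values of $r$, we obtain~(\ref{shadow}) with $C=C_0(1+r+\log B)$.
\end{proof}

\subsection{Domain of dependence}

\begin{corollary}\label{cor:domain}
Let $C$ be the constant of Theorem~\ref{th:main} and let $\Do$ be arbitrary.

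\textup{(a)} The inclusion~\textup{(\ref{main})} holds. In particular, if $u(\cdot,0)$ is regular on $x-t\Po+U_C$, then $u$ is regular at $(x,t)$.

\textup{(b)} Let $\Sigma\subset\R^3$ meet the graph of every causal world line. If $u$ is regular at all points within distance $C$ of $\Sigma$, then $\Do$ is TNN.

\textup{(c)} There are $c,R_0>0$, depending only on the $\kappa$'s, with the following property. If $R\geq R_0$ and $u(\cdot,0)$ is regular on $x-t\Po+U_{R+C}$, then there is a solution $\widetilde u$, with the same $\kappa$'s and a TNN matrix, such that $|u-\widetilde u|\leq e^{-cR}$ in the ball of radius $cR$ about $(x,t)$.
\end{corollary}

\begin{proof}
For a causal world line, $\gamma(t')-\gamma(t)\in(t'-t)\Po$. Applying this to the line through a point of $Z_{t'}$ gives (a). If $\Do$ is not TNN, there is a singular point by Proposition~\ref{prop:plane}, and its world line meets $\Sigma$. This gives (b).

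In (c) we may assume that $\Do$ is not TNN. By (a), $\dist(x,Z_t)>R$, and so $\rho(x,t)>R/C_0-1$ by~(\ref{dist}). Move $(x,t)$ to the origin and normalize $f=(f_I)$ so that $|f|=1$ and $\tau_-(0)\leq\tau_+(0)$. Then $\tau_-(0)=O(e^{-R/C_0})$. The unit vectors $f$ that come from matrices form a compact algebraic set. On it, $\tau_-(0)$ vanishes exactly on the subset where all $f_I\geq0$. By the \L ojasiewicz inequality there is $\widetilde f$ in this subset with $|f-\widetilde f|=O(e^{-c_1R})$, where $c_1>0$ depends only on the $\kappa$'s.

Let $\widetilde\tau$ correspond to $\widetilde f$, and choose $\Lambda$ with $|K_I(q)|\leq\Lambda|q|$ for all $I$. For $|q|\leq cR$ we have $\widetilde\tau\geq e^{-\Lambda cR}$, and the ratios $\partial_{x_1}^k\widetilde\tau/\widetilde\tau$, $k=1,2$, are bounded. Therefore $\epsilon=(\tau-\widetilde\tau)/\widetilde\tau$ and its first two $x_1$-derivatives are $O(e^{(2\Lambda c-c_1)R})$. Since $u-\widetilde u=-2\partial_{x_1}^2\log(1+\epsilon)$, it suffices to take $c<c_1/(2\Lambda+1)$ and $R_0$ large.
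\end{proof}

\section{Regularity near planes and optimality of the cone}

We return to the KPII values $\omega_n=-4\kappa_n^3$. Let $\Pi=\{q:\lambda(q)=\lambda_0\}$ be a plane, where $\lambda\neq0$ is a linear form, and let $\Pi_0=\ker\lambda$. We call $\Pi$ \emph{spacelike} if $\Pi_0\cap\Co=\{0\}$. Equivalently, $\lambda(v,1)$ has the same strict sign at the four points $v$ listed in~(\ref{P}). For example, the plane $x_2=st$ is spacelike exactly when
\begin{equation}
s<4(\kappa_1+\kappa_2+\kappa_3)\qquad\text{or}\qquad s>4(\kappa_{\No-2}+\kappa_{\No-1}+\kappa_{\No}).
\end{equation}

\subsection{Spacelike planes}

\begin{theorem}\label{th:spacelike}
Let $\Pi$ be spacelike. If $u$ is regular within distance $C$ of $\Pi$, then $\Do$ is TNN. Regularity on $\Pi$ alone is sufficient if no two forms $K_i-K_j$ and $K_k-K_l$, with $i,j,k,l$ distinct, are proportional on $\Pi_0$.
\end{theorem}

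\begin{proof}
Choose the sign of $\lambda$ so that $\lambda(v,1)>0$ on $\Po$. Along a causal world line $\lambda$ increases from $-\infty$ to $+\infty$, so the first statement follows from Corollary~\ref{cor:domain}(b).

For the second, let $\tau\neq0$ on $\Pi$. Suppose that there is a mixed direction outside $\Co$. The sector of Lemma~\ref{lem:ray}(a) meets $\Pi_0$ at some $q\neq0$. By the hypothesis, $K_i(q)=K_j(q)$ is the only coincidence between phases at $q$. So there are exactly two leading bases, and they have opposite signs. The form $K_i-K_j$ does not vanish identically on $\Pi_0$, since its kernel contains $(v_{ijk},1)$. Hence each of the two bases is the only leading one in some direction of $\Pi_0$ close to $q$. Then $\tau$ takes both signs on $\Pi$, a contradiction.

Thus all mixed directions lie in $\Co$. The set $Z^-=Z\cap\{\lambda<\lambda_0\}$ is closed, because $Z\cap\Pi=\emptyset$. By~(\ref{mixed}), its limit directions at infinity lie in $-\Co^+$, so $t\to-\infty$ along every sequence in $Z^-$ that tends to infinity. If $Z^-$ were not empty, $t$ would attain a maximum on it. But Lemma~\ref{lem:persist}, applied to small time shifts of $\Do$, gives later zeros arbitrarily close to any zero. So $Z^-$ is empty, and likewise $Z\cap\{\lambda>\lambda_0\}$ is empty. By Proposition~\ref{prop:plane}, $\Do$ is TNN.
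\end{proof}

\subsection{Planes that are not spacelike}

\begin{theorem}\label{th:sharp}
Let $N_a,N_b\geq2$ and $\No\geq5$.

\textup{(a)} If $\Pi$ is not spacelike, then for every $R$ there is $\Do$, not TNN, such that $u$ is regular in a half-space containing the $R$-neighbourhood of $\Pi$.

\textup{(b)} The inclusion~\textup{(\ref{main})} fails if $\Po$ is replaced by a compact convex set that does not contain $\Po$, even when $C$ is allowed to depend on $\Do$.
\end{theorem}

\begin{proof}
(a) For any four indices there is a unique vector $z\neq0$, supported on them, such that
\begin{equation}
\sum_nz_n=0,\qquad \sum_nz_nK_n=\lambda,
\label{z}
\end{equation}
because this is a Vandermonde system. If $n$ is one of the four indices and $i,j,k$ are the others, then~(\ref{cubic}) gives
\[
\lambda(v_{ijk},1)=-4z_n(\kappa_n-\kappa_i)(\kappa_n-\kappa_j)(\kappa_n-\kappa_k).
\]
So the four components of $z$ strictly alternate in sign exactly when the four numbers $\lambda(v_{ijk},1)$ have one strict sign. Any two triples are connected by a sequence of replacements of one index. If $z$ alternated for every quadruple, $\Pi$ would therefore be spacelike. Fix a quadruple for which it does not.

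Put $X=\{n:z_n<0\}$ and $Y=\{n:z_n>0\}$. These sets are nonempty and $|X|+|Y|\leq4$. If both have two elements, they do not interlace. One of $N_a,N_b$ is at least $3$, so after changing the sign of $\lambda$ if necessary we have $|X|\leq N_b$ and $|Y|\leq N_a$.

Let $0<\varepsilon\leq1/2$. There is a matrix with rows indexed by $X\cup Y$ and with $|X|$ columns whose minor on the rows $X$ equals $-\varepsilon$, while all other maximal minors lie in $[1/2,1]$. Indeed, if $|X|=1$ or $|Y|=1$, the maximal minors can be prescribed freely. Otherwise $X\cup Y=\{a<b<c<d\}$, and the only constraint on the minors is the Pl\"ucker relation
\[
\Delta_{ac}\Delta_{bd}=\Delta_{ab}\Delta_{cd}+\Delta_{ad}\Delta_{bc}.
\]
The pair $X$ occurs on the right-hand side, so we can take $\Delta_X=-\varepsilon$, $\Delta_{bd}=1-\varepsilon$, and the other four minors equal to $1$.

Choose a set $S$ of $N_b-|X|$ indices outside $X\cup Y$. Let $\Do$ be the direct sum of the above matrix and the identity matrix on the rows $S$, with zero rows elsewhere. Multiply each row $n\in X\cup Y$ by $(-1)^{\#\{s\in S:\,s<n\}}$. The bases of $\Do$ are the sets $S\cup I$ with $I\subset X\cup Y$ and $|I|=|X|$, and their minors are the prescribed ones. Exactly one of them is negative, so $\Do$ is not TNN.

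With $\sigma=\sum_{j\in Y}z_j$, equations~(\ref{z}) give
\[
\frac{\lambda}{\sigma}=\sum_{i\in X,\,j\in Y}\frac{|z_i|z_j}{\sigma^2}(K_j-K_i)\leq\max_{i\in X,\,j\in Y}(K_j-K_i).
\]
Keeping in $\tau$ the negative term and the positive term obtained from it by the best exchange of $i$ for $j$, we find
\[
\tau\geq e^{K_{S\cup X}}\bigl(c'e^{\lambda/\sigma}-c''\varepsilon\bigr),
\]
where $c',c''>0$ do not depend on $\varepsilon$. So $u$ is regular in the half-space $\lambda>\sigma\log(c''\varepsilon/c')$. For small $\varepsilon$ it contains the $R$-neighbourhood of $\Pi$.

(b) Let $\Po'$ be compact and convex, and let $v^0\in\Po\setminus\Po'$. Choose $\lambda$ with $\lambda(v^0,1)=0$ and $\lambda(v,1)>0$ for $v\in\Po'$. The plane $\lambda=0$ is not spacelike. By (a) and Proposition~\ref{prop:plane}, there is a solution that is singular at every time and for which $\lambda$ is bounded on one side on $Z$. Suppose that~(\ref{main}) holds for this solution with $\Po'$ in place of $\Po$, and take $x^0\in Z_0$. Then $Z_t$ meets $x^0+t\Po'+U_C$ for every $t$. Letting $t\to\pm\infty$, we see that $\lambda$ is unbounded on both sides on $Z$, a contradiction.
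\end{proof}

\begin{remark}\label{rem:C}
The additive constant in~(\ref{main}) cannot be dropped. Let $N_a,N_b\geq2$. The $x_1$-derivatives of $g_l$ at the origin of orders $0,\dots,\No-1$ can be prescribed freely. Choose the orders of vanishing of the $g_l$ to be $0,1,\dots,N_b-3,N_b,N_b+1$ (just $2,3$ if $N_b=2$). Give $x_1,x_2,t$ the weights $1,2,3$. Up to a constant factor and terms of weight at least $5$, $\tau$ is then the Wronskian of $x_1^2/2+x_2$ and $x_1^3/6+x_1x_2-4t$, which is
\[
\frac{x_1^4}{12}+x_2^2+4x_1t .
\]
The origin is an isolated point of $Z_0$, while for small $t>0$ the set $Z_t$ contains a point with $x_2=0$ and $x_1\sim-(48t)^{1/3}$. Its distance from $Z_0$ is not $O(t)$.
\end{remark}

\section{Concluding remarks}

We have shown that the regularity of a real multisoliton solution at a point is guaranteed by its regularity on an explicit bounded region at any other time. Singular points may move with unbounded speed, but their total advance beyond the cone of resonant velocities is bounded, uniformly in time and in the matrix $\Do$. Well inside the domain of dependence, the solution is exponentially close to a globally regular one. The criterion of Kodama and Williams~\cite{KW13}, which was not used in the proofs, is recovered by taking the region to be the whole plane.

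Some questions remain open. The constants $C_0$ and $C$ come from compactness arguments, and we have no explicit bound for them in terms of $\No$ and the gaps between the $\kappa$'s. Theorem~\ref{th:main} holds for all $N_a,N_b\geq1$ with $\No\geq3$, but we do not claim that $\Po$ is optimal when $\min(N_a,N_b)=1$ or $N_a=N_b=2$. We have not decided whether the nonproportionality assumption in Theorem~\ref{th:spacelike} can be removed, although by Proposition~\ref{prop:plane} it is not needed for the planes $t=\mathrm{const}$. Finally, it would be interesting to extend~(\ref{main}) to the solitons on a decaying background constructed in~\cite{BPPP2001,BPPP2009}.

\end{document}
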